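\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,booktabs,fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\Ent}{\mathrm{H}}
\newcommand{\KL}{D_{KL}}
\newcommand{\sfM}{\mathsf{M}}
\newcommand{\mic}{\mathit{MIC}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Memory-Sample Tradeoff for\\ Detecting Planted Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Garg, Hastings, Pabbaraju and Sharan proved that detecting a planted $k\times t$ submatrix in $p$ passes over the rows of an $n\times d$ matrix takes $\Omega(nd/(pck^2t))$ bits of memory, whenever the averaged planted distribution is at most $c$ times the null distribution. Their argument combines a distributed data processing inequality, Jayram's inequality for the Hellinger distance, a direct-sum reduction, and the multi-pass information cost framework.

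We prove the theorem in about two pages from textbook facts, with an explicit constant and for every advantage. The main observation is that the run of the algorithm can be replayed from its states at a single position, one state per pass. One use of the chain rule, taken around the stream in cyclic order, then replaces the information cost framework. We also give a proof of Jayram's inequality in a few lines, and we recover the information cost form of the theorem.
\end{abstract}

\section{Introduction}\label{sec:intro}

A biclique in a random graph, a sparse shift in a Gaussian mean and a sparse spike in a covariance matrix are all structures that occupy a small part of an otherwise random data matrix. When the rows of the matrix arrive in a stream, one can ask how much memory is needed to notice the structure. Garg, Hastings, Pabbaraju and Sharan~\cite{GHPS26} obtained lower bounds for all three examples from a single theorem about the following problem.

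\begin{problem}[Planted structure detection {\cite[Problem 4.1]{GHPS26}}]\label{prob:main}
Let $1<k\le n$, and let $T_1,\dots,T_{d/t}$ partition $[d]$ into blocks of size $t$. Let $\mu_0$ and $\{\mu_\theta\}$ be distributions on $\mathcal X^t$, and let $P$ be a prior on $\theta$. The task is to tell which of two distributions produced the rows $X^1,\dots,X^n\in\mathcal X^d$.
\begin{enumerate}
\item $D_0$: all the $X^i_{T_r}$ are independent samples from $\mu_0$.
\item $D_1$: independently choose a uniform $r\in[d/t]$, a uniform $k$-subset $R\subseteq[n]$, and $\theta\sim P$. Given these choices all blocks are independent; $X^i_{T_r}\sim\mu_\theta$ for $i\in R$, and every other block has law $\mu_0$.
\end{enumerate}
\end{problem}

\begin{theorem}[{\cite[Theorem 1.3]{GHPS26}}; informal version of Theorem~\ref{thm:memory}]\label{thm:informal}
If $\E_{\theta\sim P}\,\mu_\theta\le c\cdot\mu_0$, then solving Problem~\ref{prob:main} in $p$ passes takes $\Omega\big(\frac{nd}{p\,c\,k^2t}\big)$ bits of memory.
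\end{theorem}

\subsection{Our proof}

We give a short, self-contained proof of Theorem~\ref{thm:informal}. It allows arbitrary alphabets, all $1<k\le n$, and both public and private randomness. The formal results of~\cite{GHPS26} are this memory bound and a lower bound on multi-pass information cost, from which they deduce it. We prove the memory bound directly. The information cost bound takes one more short argument (Appendix~\ref{app:mic}). The applications in~\cite{GHPS26} use the memory bound as a black box, and we do not revisit them.

To our knowledge, the only previous proof is the one in~\cite{GHPS26}. Table~\ref{tab:compare} shows what becomes of its components.

\begin{table}[h]
\centering
\caption{The two proofs of the memory bound. Numbers on the left refer to~\cite{GHPS26}.}\label{tab:compare}
\smallskip
\begin{tabular}{p{9.2cm}p{6cm}}
\toprule
\textbf{Original proof} & \textbf{This paper}\\
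\midrule
Conditional independence of stream segments, the upper bound on information cost, and its comparison with a transcript (Lemmas 3.1 and 3.2, Claim 4.7) & Replay and one chain rule (Lemma~\ref{lem:cyclic})\\[3pt]
Distributed data processing inequality and direct-sum simulation (Theorem 4.8, Lemmas 4.5, 4.6 and 4.9) & One convexity step (Equation~\eqref{eq:convex})\\[3pt]
Jayram's inequality, quoted without proof (Claim 4.11) & Proved in Section~\ref{sec:hellinger}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Other Related Work}

We keep the outline of~\cite{GHPS26}: cut the stream just before each planted row, measure information under $D_0$, and use that two given rows are both planted with probability at most $k^2/n^2$. This outline originates in the work of Braverman, Garg, Li, Wang, Woodruff and Zhang~\cite{BGL24} on the needle problem. They introduced multi-pass information cost, extending a one-pass notion from~\cite{BGW20}, and with it removed a logarithmic loss from the bound of Lovett and Zhang~\cite{LZ23}. Further uses of the measure appear in~\cite{LWZ25,KJ26}.

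Several ingredients below are also known. The rectangle property and superadditivity of information are used as in~\cite{BJKS04}. Changing measure inside an average of KL divergences comes from~\cite[Lemma 11]{BGM16} and its extension~\cite[Lemma 4.9]{GHPS26}. The tuple of states at one position is a crossing sequence in the sense of Hennie~\cite{Hen65}. Lemma~\ref{lem:hellinger} is due, up to its constant, to Jayram~\cite{Jay09}; see~\cite[Theorem E.1]{BGM16}. Our proof of it is closer to Gronemeier's analysis of multi-party AND~\cite{Gro09}, which also takes the logarithm of a product of likelihood ratios, but then needs a case analysis of the transcripts. Another approach to multi-party AND is in~\cite{KPW21}.

What is new here is the cyclic chain rule argument, the proof of Lemma~\ref{lem:hellinger}, and the resulting formula for multi-pass information cost (Claim~\ref{cl:mic}).

\section{Technical Overview}\label{sec:overview}

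Let $S^j$ list the states that the algorithm holds just before row $j$, one from each pass. For a set $R$ of rows, consider the transcript $\Pi_R=(S^i)_{i\in R}$. We bound $\sum_{i\in R}\I(X^i;\Pi_R)$, computed under $D_0$, from both sides.

\paragraph{The transcript must reveal the planted rows.}
Once the block $r$ and the parameter $\theta$ are fixed, the likelihood ratio of $\Pi_R$ has one factor for each planted row. We would like to take logarithms and treat the rows separately, but a factor may be zero. We avoid this by averaging with the experiment that plants each row of $R$ with probability $1/2$, whose factors are all at least $1/2$. For a single planted row, convexity lets us average over $\theta$ and apply the hypothesis. Hence detecting a plant in $R$ requires the sum to be $\Omega(d/(ct))$.

\paragraph{Small memory reveals little about a random set of rows.}
Place the rows on a circle, and let $j$ be the element of $R$ that follows $i$. From $S^j$ and the rows $j,j+1,\dots,i-1$ we can replay all of $\Pi_R$. So $\Pi_R$ says no more about row $i$ than $S^j$ does given those rows. Call the latter quantity $w_{ij}$; it does not depend on $R$. For fixed $j$, the $w_{ij}$ are the terms of the chain rule for $S^j$, so they sum to $O(ps)$ when the memory is $s$ bits. A pair $(i,j)$ lies in $R$ with probability at most $k^2/n^2$, and so the expected sum is $O(psk^2/n)$. Comparing the two bounds gives the theorem.

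\paragraph{Organization of the paper.}
Section~\ref{sec:prelims} sets up the model, and Section~\ref{sec:main} states and proves the theorems. Appendix~\ref{app:mic} is needed only for the statement about information cost.

\section{Preliminaries}\label{sec:prelims}

We view $[n]$ as a cycle and write $[i,j)$ for the arc $i,i+1,\dots,j-1$, with $[j,j)=\emptyset$. For $R\subseteq[n]$ with $|R|\ge2$ and $i\in R$, let $i^+$ be the next element of $R$ on the cycle. The arcs $[i,i^+)$ partition $[n]$, and each contains exactly one element of $R$.

\paragraph{Basics of information theory.}
Information is measured in bits, and \emph{always under $D_0$}. For distributions on a finite set, let $h^2(Q,Q')=1-\sum_\pi\sqrt{Q(\pi)Q'(\pi)}$. We use the standard inequalities~\cite[Section 2.4]{Tsy09}
\begin{equation}\label{eq:standard}
\|Q'-Q\|_{TV}^2\;\le\;2h^2(Q',Q)\;\le\;\KL(Q'\|Q).
\end{equation}
We also use the following from~\cite{CT06}: convexity of $\KL$, the formula $\I(Y;\Pi)=\E_y\KL(\Pi_{\mid Y=y}\|\Pi)$, data processing, and the chain rule. The chain rule gives $\sum_r\I(Y_r;\Pi)\le\I((Y_r)_r;\Pi)$ when the $Y_r$ are independent.

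\paragraph{Multi-pass streaming algorithms.}
A $p$-pass algorithm $\sfM$ with $s$ bits of memory has states in $\{0,1\}^s$. Its state $\sfM_{(\ell,i)}$ after row $i$ of pass $\ell$ is any measurable function of $\ell$, $i$, $\sfM_{(\ell,i-1)}$, $X^i$, the public coins $W$, and fresh private coins. The initial state $\sfM_{(1,0)}$ is fixed, and $\sfM_{(\ell+1,0)}=\sfM_{(\ell,n)}$. The output bit is a function of the final state and $W$. The \emph{advantage} is
\[
\Big|\Pr_{D_1}[\sfM\text{ outputs }1]-\Pr_{D_0}[\sfM\text{ outputs }1]\Big|,
\]
so success probability $1-\delta$ gives advantage at least $1-2\delta$. As in~\cite{GHPS26}, we append a pass $p+1$ during which the state never changes.

Let $Z^i$ consist of $X^i$ and the private coins used on row $i$ in all passes. Define
\[
S^j=\big(\sfM_{(1,j-1)},\dots,\sfM_{(p+1,j-1)}\big),\qquad \Pi_R=(S^i)_{i\in R}.
\]
Each $S^j$ has $(p+1)s$ bits, and its last entry is the final state.

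\begin{fact}\label{fact:run}
Fix the public coins.
\begin{enumerate}
\item[(a)] (Replay) For $i\ne j$, the tuple $S^i$ is a function of $S^j$ and $Z^{[j,i)}$.
\item[(b)] (Rectangles) Let $|R|\ge2$, and list the states in $\Pi_R$ in the order the run visits them. The event that this list, or an initial segment of it, takes a given value has the form $\bigcap_{i\in R}E_i$, where $E_i$ depends only on $Z^{[i,i^+)}$.
\end{enumerate}
\end{fact}

\begin{proof}
(a) Each state in $S^i$ is reached by reading the arc $[j,i)$ from a state in $S^j$: that of the same pass if $j<i$, and that of the previous pass if $j>i$. The exception is the first pass when $j>i$. There we start from the initial state and read rows $1,\dots,i-1$, which lie in $[j,i)$.

(b) Likewise, each state in the list is computed from its predecessor, or from the initial state, using one arc. Let $E_i$ say that every such computation on $[i,i^+)$, when started from the prescribed predecessor, ends in the prescribed state. The claim follows by induction along the list.
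\end{proof}

\section{General Lower Bound for Distinguishing Problems}\label{sec:main}

Write $\mu_1=\E_{\theta\sim P}\,\mu_\theta$. The next two statements are Theorems 4.2 and 4.3 of~\cite{GHPS26}, with the constants made explicit.

\begin{theorem}\label{thm:memory}
Suppose $\mu_1\le c\cdot\mu_0$. If a $p$-pass algorithm $\sfM$ with $s$ bits of memory, using public and private randomness, has advantage $\eps$ on Problem~\ref{prob:main}, then
\[
s\;\ge\;\frac{\eps^2\,nd}{8(p+1)\,c\,k^2t}.
\]
\end{theorem}

\begin{theorem}\label{thm:mic}
Under the same hypotheses, the multi-pass information cost of $\sfM$ under $D_0$, with the idle pass included (see~\eqref{eq:micdef}), satisfies $\mic(\sfM)\ge\eps^2n^2d/(8ck^2t)$.
\end{theorem}

We fix the public coins for now, and average over them in Section~\ref{sec:finish}.

\subsection{A fixed set of planted rows}

The following form of Jayram's inequality is proved in Section~\ref{sec:hellinger}.

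\begin{lemma}\label{lem:hellinger}
Let $(Q_A)_{A\subseteq R}$ be distributions on a finite set such that
$Q_A(\pi)=\prod_{i\in A}v_i(\pi)\prod_{i\in R\setminus A}u_i(\pi)$
for nonnegative functions $u_i,v_i$. Then
$h^2(Q_R,Q_\emptyset)\le8\sum_{i\in R}h^2(Q_{\{i\}},Q_\emptyset)$.
\end{lemma}

Let $\eps_R$ be the advantage of $\sfM$ when $D_1$ is conditioned on the planted rows being $R$.

\begin{lemma}\label{lem:fixed}
For every $k$-subset $R$, we have $\eps_R^2\le\frac{8ct}{d}\sum_{i\in R}\I(X^i;\Pi_R)$.
\end{lemma}

\begin{proof}
Let $Q$ be the law of $\Pi_R$ under $D_0$. For $A\subseteq R$, let $Q_A^{r,\theta}$ be its law when block $r$ of each row in $A$ is drawn from $\mu_\theta$ instead of $\mu_0$. For fixed $r$ and $\theta$ the arcs $Z^{[i,i^+)}$ are independent. By Fact~\ref{fact:run}(b), these laws therefore have the form required by Lemma~\ref{lem:hellinger}: take $v_i(\pi)$ and $u_i(\pi)$ to be the probabilities of $E_i$ with and without a plant in row $i$. The output is a function of $\Pi_R$, so Jensen's inequality, \eqref{eq:standard} and Lemma~\ref{lem:hellinger} give
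\begin{equation}\label{eq:split}
\eps_R^2\;\le\;\E_{r,\theta}\|Q_R^{r,\theta}-Q\|_{TV}^2
\;\le\;2\,\E_{r,\theta}\,h^2(Q_R^{r,\theta},Q)
\;\le\;8\sum_{i\in R}\E_{r,\theta}\,\KL(Q_{\{i\}}^{r,\theta}\|Q).
\end{equation}
Fix $i$ and $r$. Let $K_y$ be the law of $\Pi_R$ when $X^i_{T_r}$ is set to $y$ and all other blocks are drawn from $\mu_0$. Then $Q^{r,\theta}_{\{i\}}=\E_{y\sim\mu_\theta}K_y$. By convexity, and then by $\mu_1\le c\mu_0$ and $\KL\ge0$,
\begin{equation}\label{eq:convex}
\E_\theta\,\KL(Q^{r,\theta}_{\{i\}}\|Q)
\;\le\;\E_{y\sim\mu_1}\KL(K_y\|Q)
\;\le\;c\,\E_{y\sim\mu_0}\KL(K_y\|Q)
\;=\;c\,\I(X^i_{T_r};\Pi_R).
\end{equation}
The $d/t$ blocks of $X^i$ are independent under $D_0$, so $\E_r\,\I(X^i_{T_r};\Pi_R)\le\frac td\,\I(X^i;\Pi_R)$. Substitute this and~\eqref{eq:convex} into~\eqref{eq:split}.
\end{proof}

\subsection{The chain rule in cyclic order}

For $i,j\in[n]$, define
\[
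w_{ij}=\I\big(X^i;S^j\mid Z^{[j,i)}\big)\;\ge\;0 .
\]

\begin{lemma}\label{lem:cyclic}
(a) If $|R|\ge2$, $i\in R$ and $j=i^+$, then $\I(X^i;\Pi_R)\le w_{ij}$.
(b) For every $j$, we have $\sum_{i=1}^n w_{ij}\le(p+1)s$.
\end{lemma}

\begin{proof}
(a) Going around the cycle from $j$, the last element of $R$ that we meet is $i$. By Fact~\ref{fact:run}(a), $\Pi_R$ is thus a function of $S^j$ and $Z^{[j,i)}$. As $X^i$ is independent of $Z^{[j,i)}$, we get $\I(X^i;\Pi_R)\le\I(X^i;S^j,Z^{[j,i)})=w_{ij}$.

(b) The chain rule in the order $i=j,j+1,\dots,j-1$ gives
\[
\sum_i w_{ij}\;\le\;\sum_i\I\big(Z^i;S^j\mid Z^{[j,i)}\big)\;=\;\I(Z^1,\dots,Z^n;S^j)\;\le\;\Ent(S^j)\;\le\;(p+1)s.\qedhere
\]
\end{proof}

\subsection{Proof of Theorems~\ref{thm:memory} and~\ref{thm:mic}}\label{sec:finish}

Let $\eps(W)$ be the advantage with the public coins fixed to $W$, so that $\eps(W)\le\E_R\,\eps_R$. Two distinct rows both lie in $R$ with probability $\frac{k(k-1)}{n(n-1)}\le\frac{k^2}{n^2}$. By Lemmas~\ref{lem:fixed} and~\ref{lem:cyclic}(a),
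\begin{equation}\label{eq:master}
\eps(W)^2\;\le\;\E_R\,\eps_R^2\;\le\;\frac{8ct}{d}\;\E_R\sum_{\substack{i,j\in R\\ i\ne j}}w_{ij}
\;\le\;\frac{8ck^2t}{n^2d}\sum_{i,j\in[n]}w_{ij}.
\end{equation}
By Lemma~\ref{lem:cyclic}(b), the last sum is at most $n(p+1)s$. Since $\eps^2\le\E_W\,\eps(W)^2$, Theorem~\ref{thm:memory} follows.

Theorem~\ref{thm:mic} follows by averaging~\eqref{eq:master} over $W$ and using the next identity, which is proved in Appendix~\ref{app:mic}.\qed

\begin{claim}\label{cl:mic}
$\mic(\sfM)=\E_W\sum_{i,j\in[n]}w_{ij}$.
\end{claim}

\subsection{Subadditivity of the squared Hellinger distance}\label{sec:hellinger}

\begin{proof}[Proof of Lemma~\ref{lem:hellinger}]
Expectations are over $\pi\sim Q_\emptyset$. On the support of $Q_\emptyset$ every $u_i$ is positive, so we may put $x_i=\sqrt{v_i/u_i}$. There $Q_A/Q_\emptyset=\prod_{i\in A}x_i^2$, and hence for every $A\subseteq R$,
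\begin{equation}\label{eq:moments}
\E\prod_{i\in A}x_i=1-h^2(Q_A,Q_\emptyset),\qquad \E\prod_{i\in A}x_i^2\le1 .
\end{equation}
Set
\[
b_i=\frac{1+x_i^2}{2},\qquad B=\prod_{i\in R}b_i,\qquad G=\prod_{i\in R}\frac{x_i}{b_i}.
\]
Since $B$ is the average of $\prod_{i\in A}x_i^2$ over all $A\subseteq R$, we have $\E B\le1$. Also $\E[BG]=1-h^2(Q_R,Q_\emptyset)$. Each $x_i/b_i$ lies in $[0,1]$, so $0\le1-G\le\sum_i(1-x_i/b_i)$. Using $1-1/y\le\ln y\le y-1$, we get the pointwise bound
\[
\frac{B+BG}{2}-1\;\ge\;\sum_i\ln b_i+\ln\frac{1+G}{2}
\;\ge\;\sum_i\Big(1-\frac1{b_i}\Big)-(1-G)
\;\ge\;-\sum_i\frac{1-x_i}{b_i}.
\]
Taking expectations yields $h^2(Q_R,Q_\emptyset)\le2\sum_i\E\frac{1-x_i}{b_i}$. Finally,
\[
\frac{1-x_i}{b_i}\;=\;(1-x_i)+\frac{1+x_i}{1+x_i^2}\,(1-x_i)^2\;\le\;(1-x_i)+\frac32(1-x_i)^2 .
\]
By~\eqref{eq:moments}, $\E(1-x_i)=h^2(Q_{\{i\}},Q_\emptyset)$ and $\E(1-x_i)^2\le2h^2(Q_{\{i\}},Q_\emptyset)$. Therefore $\E\frac{1-x_i}{b_i}\le4h^2(Q_{\{i\}},Q_\emptyset)$, as required.
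\end{proof}

\appendix
\section{Proofs from Section~\ref{sec:main}}\label{app:mic}

The multi-pass information cost of~\cite{BGL24}, in the public-coin form of~\cite{GHPS26} and with the idle pass included, is
\begin{equation}\label{eq:micdef}
\mic(\sfM)=\sum_{u=1}^n\sum_{i=1}^n\sum_{\ell=1}^{p+1}\I\big(X^i;\sfM_{(\ell,u)}\mid C_{\ell,u,i},W\big),
\qquad
C_{\ell,u,i}=\begin{cases}
(\sfM_{(\le\ell,i-1)},\sfM_{(<\ell,u)})&\text{if }i\le u,\\
(\sfM_{(<\ell,i-1)},\sfM_{(<\ell,u)})&\text{if }i>u.
\end{cases}
\end{equation}
Here $\sfM_{(\le\ell,a)}$ stands for $(\sfM_{(1,a)},\dots,\sfM_{(\ell,a)})$, and $\sfM_{(<\ell,a)}=\sfM_{(\le\ell-1,a)}$.

\begin{proof}[Proof of Claim~\ref{cl:mic}]
Fix $W$, $u$ and $i$, and let $j$ follow $u$ on the cycle $[n]$. We show that the sum over $\ell$ in~\eqref{eq:micdef} equals $w_{ij}$. Write $N_\ell=\sfM_{(\ell,u)}$, $C_\ell=C_{\ell,u,i}$ and $V=Z^{[j,i)}$.

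The tuple $(N_1,\dots,N_{p+1})$ equals $S^j$ if $u<n$. If $u=n$, this tuple and $S^1$ determine each other, since the initial state is fixed and the last pass is idle. Moreover, $C_\ell$ contains $N_{<\ell}$, and by replay it is a function of $N_{<\ell}$ and $V$. Hence
\[
w_{ij}=\sum_\ell\I(X^i;N_\ell\mid N_{<\ell},V)=\sum_\ell\I(X^i;N_\ell\mid C_\ell,V).
\]
It remains to drop $V$ from the conditioning. If $i=j$, then $V$ is empty. Otherwise $C_\ell$ is, up to the fixed initial state, an initial segment of $\Pi_{\{i,j\}}$. By Fact~\ref{fact:run}(b), the independent variables $V$ and $Z^{[i,j)}$ stay independent given $C_\ell$. Given $C_\ell$, both $X^i$ and $N_\ell$ are functions of $Z^{[i,j)}$. Thus $\I(X^i;N_\ell\mid C_\ell,V)=\I(X^i;N_\ell\mid C_\ell)$.
\end{proof}

\begin{remark}
For a deterministic algorithm, the first two inequalities in the proof of Lemma~\ref{lem:cyclic}(b) are equalities. In that case $\mic(\sfM)=\sum_j\Ent(S^j)$, so multi-pass information cost is the total entropy of the crossing sequences.
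\end{remark}

\end{document}
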